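\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
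\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Models of complete quadric surfaces]{A short derivation of the birational models of the space of complete quadric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lozano Huerta's description of the birational models of the space of complete quadric surfaces, including the moduli interpretation of its flip. The same argument shows that the effective cone has eight stable base locus chambers and, as Massarenti found, nine Mori chambers. The proof rests on two operations: completing the square in a quadratic form, and restricting the Chow form of a conic in $\GG(1,3)$ to the variety of point-plane flags.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Complete quadrics go back to the enumerative work of Chasles and Schubert. Their idea was to follow a degenerating quadric together with its tangent linear spaces of every dimension. The limits obtained from quadrics in $\PP^n$ form a smooth projective variety $X_n$. An effective divisor $D$ on it has a \textit{model}
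$$X_n(D)=\Proj\bigoplus_{m\ge 0}H^0(X_n,mD),$$
and one may ask which models occur and what their points parametrize. Lozano Huerta \cite{LH} studied this question for surfaces. We give a simpler proof of his main theorem, whose detailed statement is in Section \ref{proofA}.

\begin{thmA}
The effective cone of $X_3$ has eight stable base locus chambers and nine Mori chambers. The models include the spaces of quadrics, of dual quadrics and of tangent line complexes, and the $\ZZ/2$-quotients of $\GG(2,5)$ and of the Chow variety and the Hilbert scheme of conics in $\GG(1,3)$. The last quotient is the flip of $X_3$.
\end{thmA}

The count needs a comment. In \cite{LH} the eight regions of constant stable base locus are called Mori chambers. Massarenti \cite{MAS} showed that there are nine Mori chambers in the usual sense of Hu and Keel \cite{HK}, so in that sense the number eight is incorrect. We prove both counts.

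\medskip
The proof in \cite{LH} finds the base loci from a table of test curves. It then presents $X_3$ as a quotient of a Kontsevich space, uses the results of Chen and Coskun \cite{CC} on that space, and quotes a normality theorem of Semple \cite{SEM}. The count in \cite{MAS} combines the base loci with generators of the Cox ring, obtained from the theory of spherical varieties.

\medskip
Our argument needs none of these. It is organized around the closure $Y_{13}\subset\PP^9\times\PP^{9*}$ of the set of pairs formed by a smooth quadric and its dual. Completing the square shows that $Y_{13}$ is normal and that $X_3\to Y_{13}$ is small. A linear projection identifies $Y_{13}$ with the quotient of the Chow variety of conics, so the Hilbert--Chow morphism provides a second small map to $Y_{13}$. This is the flip. All the chambers and base loci can then be read from the divisors contracted by the natural maps of these two models.

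\medskip
We now fix the definitions. Let $V=\CC^{n+1}$. We identify a quadratic form $Q$ on $V$ with its symmetric matrix. For $1\le k\le n$, the matrix $\wedge^kQ$ of $k\times k$ minors, in lexicographic order, is a quadratic form on $\wedge^kV$. Let $S_k$ be the linear span of all these forms.

\begin{defn}\label{defX}
The space $X_n$ is the closure of the variety $X_n^\circ$ of smooth quadrics, embedded in $\prod_{k=1}^n\PP(S_k)$ by $Q\mapsto(Q,\wedge^2Q,\ldots,\wedge^nQ)$. We write $\rho_k:X_n\to\PP(S_k)$ for the projections and $H_k$ for the class of $\rho_k^*\OO(1)$. The \textit{second order Chow variety} $\Chow_2(k-1,X_n)$ is the image of $\rho_k$.
\end{defn}

This is the classical definition. By Vainsencher \cite{VAIN}, it agrees with the iterated blowup along the rank loci that is also used in \cite{LH}. We will see that the boundary consists of prime divisors $E_1,\ldots,E_n$, where the general point of $E_k$ lies over a quadric of rank $k$. The other two theorems of \cite{LH} are proved along the way. Angle brackets around divisor classes denote the closed cone that they span.

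\begin{thmB}
We have $\Eff(X_n)=\la E_1,\ldots,E_n\ra$ and $\Nef(X_n)=\la H_1,\ldots,H_n\ra$.
\end{thmB}

\begin{thmC}
The model $X_n(H_k)$ is the normalization of $\Chow_2(k-1,X_n)$.
\end{thmC}

Section \ref{higher} constructs charts and proves Theorems B and C. Section \ref{contr} applies the charts to surfaces, and Section \ref{models} builds the flip. The chambers are found in Section \ref{chambers}, and Theorem A follows in Section \ref{proofA}. Section \ref{history} records the origin of the ideas. The ground field is $\CC$. Apart from textbook results, such as Zariski's Main Theorem, we use only the two classical facts stated at the start of Section \ref{models}.

\section{Complete quadrics in any dimension}\label{higher}

\noindent
The group $GL(V)$ acts on everything through $Q\mapsto g^tQg$. If $Q=\sum l_i^2$ for linear forms $l_i$, then $\wedge^kQ=\sum(l_{i_1}\wedge\cdots\wedge l_{i_k})^2$, summed over $i_1<\cdots<i_k$. So $S_k$ is spanned by the orbit of the highest weight vector $(x_1\wedge\cdots\wedge x_k)^2$, and is irreducible. Hence no nonzero element of $S_k$ vanishes on the Grassmannian $\GG(k-1,n)$, and $\PP(S_k)$ is a linear system of divisors there. The value of $\wedge^kQ$ at $v_1\wedge\cdots\wedge v_k$ is $\det(Q(v_i,v_j))$. Thus, for a smooth quadric, $\rho_k(Q)$ is the divisor of tangent $(k-1)$-planes.

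For a nonempty $I\subset\{1,\ldots,n\}$, let $Y_I$ be the image of $\rho_I=(\rho_k)_{k\in I}$. Let $\Delta_k$ be the top left entry of $\wedge^kQ$, which is a linear coordinate on $S_k$. Let $U_I\subset Y_I$ be the open set where $\Delta_k\ne0$ for all $k\in I$. Its translates cover $Y_I$, because the members of a general flag avoid any given divisors in the Grassmannians.

Cut matrices into blocks after the $k$-th row and column, for each $k\in I$. Let $N_I$ be the group of block upper triangular matrices with identity blocks on the diagonal. Let $Z_I\subset U_I$ be the closure of the image of the smooth block diagonal quadrics.

\begin{lemma}\label{square}
The action map $N_I\times Z_I\to U_I$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $Q$ be smooth, with $\Delta_k(Q)\ne0$ for $k\in I$. Completing the square gives a unique expression $Q=u^tQ_0u$ with $u\in N_I$ and $Q_0$ block diagonal. For $k\in I$, the first $k$ rows of $Q$ and of $u$ span the same space, so they have proportional maximal minors. Each entry of $u$ above the diagonal blocks is therefore, up to sign, an entry of $\wedge^kQ/\Delta_k$ for some $k\in I$. So $u$ extends to a morphism $U_I\to N_I$, and $y\mapsto(u(y),\,y\cdot u(y)^{-1})$ is the inverse map.
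\end{proof}

Take $I=\{1,\ldots,n\}$, and drop the subscript $I$ in this case. For
$$Q=\diag(1,\ t_1,\ t_1t_2,\ \ldots,\ t_1\cdots t_n),$$
the nonzero entries of $\wedge^kQ/\Delta_k$ are monomials in the $t_i$, and one of them is $t_k$. Hence $U\cong N\times\CC^n$, and $X_n$ is smooth. The components of $X_n\setminus X_n^\circ$ are invariant, so they all meet $U$. They are the closures $E_k$ of the hyperplanes $\{t_k=0\}$.

The zero divisor of the section $\Delta_k$ of $H_k$ misses $U$, so it contains no $E_j$. It is the prime divisor of quadrics tangent to a fixed $(k-1)$-plane, and we also call it $H_k$. Put $\Delta_0=1$, $\Delta_{n+1}=\det Q$ and $H_0=H_{n+1}=0$. Taking the divisor of the rational function $t_k=\Delta_{k-1}(Q)\Delta_{k+1}(Q)/\Delta_k(Q)^2$ on $U$ and on $X_n^\circ$ gives
\begin{equation}\label{cartan}
E_k=2H_k-H_{k-1}-H_{k+1}\qquad\text{in }\Pic(X_n).
\end{equation}
As $X_n^\circ$ is open in a projective space, $\Pic(X_n)$ is generated by $H_1$ and the $E_k$, and hence by the $H_k$.

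\begin{proof}[Proof of Theorem B]
The origin of $U$ is the point $(x_1^2,(x_1\wedge x_2)^2,\ldots)$. Its orbit under the group $GL_2$ acting on $x_j,x_{j+1}$ is a complete curve $\Gamma_j$ along which only the $j$-th component moves. So $H_k.\Gamma_j$ is positive for $k=j$ and zero otherwise. Since the $H_k$ are basepoint-free, they form a basis of $\Pic(X_n)$ and span the nef cone.

The upper triangular group acts transitively on $U\cap X_n^\circ$. By Borel's fixed point theorem, every nonempty complete linear system has a member invariant under this group. That member is a non-negative combination of the $E_k$ and $H_k$. Finally, inverting \eqref{cartan} gives
\begin{equation}\label{inverse}
(n+1)H_k=\sum_{j=1}^n\min(j,k)\,\bigl(n+1-\max(j,k)\bigr)E_j,
\end{equation}
so $H_k\in\la E_1,\ldots,E_n\ra$.
\end{proof}

We identify every model by means of the following standard observation.

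\begin{lemma}\label{sections}
Let $f:X'\to Y$ be a birational morphism of normal projective varieties, $L$ a Cartier divisor on $Y$, and $F\ge0$ a divisor whose components are contracted by $f$. Then $H^0(X',m(f^*L+F))=H^0(Y,mL)$ for all $m\ge0$. In particular, if $L$ is ample, the model of $f^*L+F$ is $Y$.
\end{lemma}

\begin{proof}
Let $s$ be a nonzero rational function. The inequality $\operatorname{div}(s)+m(f^*L+F)\ge0$ pushes forward to $\operatorname{div}(s)+mL\ge0$. The converse follows by pulling back and adding $mF$.
\end{proof}

\begin{proof}[Proof of Theorem C]
View a smooth quadric as an isomorphism $Q:V\to V^*$. The point $\rho_k(Q)$ determines the image of each $k$-dimensional subspace. Since $k\le n$, taking intersections gives the image of each line, and so $Q$ up to a scalar. Thus $\rho_k$ is injective on $X_n^\circ$, hence birational onto its image. Apply Lemma \ref{sections} to the normalization of the image.
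\end{proof}

\section{Contractions of the space of complete $2$-quadrics}\label{contr}

\noindent
From now on $X=X_3$. For diagonal quadrics we have
\begin{align*}
Q&=\diag(1,\ t_1,\ t_1t_2,\ t_1t_2t_3),\\
\wedge^2Q/\Delta_2&=\diag(1,\ t_2,\ t_2t_3,\ t_1t_2,\ t_1t_2t_3,\ t_1t_2^2t_3),\\
\wedge^3Q/\Delta_3&=\diag(1,\ t_3,\ t_2t_3,\ t_1t_2t_3).
\end{align*}

\begin{lemma}\label{easy}
The map $\rho_1:X\to\PP^9$ contracts exactly the divisors $E_1,E_2$, and $\rho_3:X\to\PP^{9*}$ contracts exactly $E_2,E_3$. Both $(\rho_1,\rho_2)$ and $(\rho_2,\rho_3)$ contract $E_2$.
\end{lemma}

\begin{proof}
Only boundary divisors can be contracted. At the general point of $E_k$, the values of $\rho_1$ and $\rho_3$ have ranks $k$ and $4-k$, and the quadrics of rank $1,2,3$ form loci of dimension $3,6,8$. When $t_2=0$, the first two matrices above do not depend on $t_3$, and the last two do not depend on $t_1$.
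\end{proof}

Write $\phi_1=(\rho_1,\rho_3):X\to Y_{13}$. By the exceptional locus of a morphism we mean the union of the curves that it contracts.

\begin{prop}\label{normal}
The varieties $Y_2=\Chow_2(1,X)$ and $Y_{13}$ are normal. The exceptional locus of $\rho_2$ is $E_2$, and that of $\phi_1$ is $E_1\cap E_3$.
\end{prop}

\begin{proof}
By equivariance it suffices to examine $U\to U_I$ for $I=\{2\}$ and $I=\{1,3\}$. Let $\cS\cong\CC^3$ be the space of symmetric $2\times2$ matrices, and $\delta$ the symmetric bilinear form on $\cS$ with $\delta(A,A)=\det A$. Below, $A$ and $B$ run through the elements of $\cS$ with top left entry $1$. Each of these is uniquely $v^t\diag(1,t)v$ with $v$ upper unitriangular, so we may absorb into them the entries of $u\in N$ that lie in the diagonal blocks.

For $I=\{2\}$ this gives $U=N_I\times\{(A,B,t_2)\}$, with $\det A=t_1$ and $\det B=t_3$. On the second factor,
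$$Q=\diag(A,\ t_1t_2B),\qquad \wedge^2Q/\Delta_2=\diag(1,\ t_2A\otimes B,\ t_2^2\det A\det B).$$
If $T=t_2A\otimes B$, the last entry is $(\delta\otimes\delta)(T,T)$. So $T$ identifies $Z_I$ with the cone of tensors of rank at most one in $\cS\otimes\cS$.

For $I=\{1,3\}$ we get $U=N_I\times\{(B,t_1,t_3)\}$, with $\det B=t_2$. On the second factor,
$$Q=\diag(1,\ t_1B,\ t_1t_3\det B),\qquad \wedge^3Q/\Delta_3=\diag(1,\ t_3B,\ t_1t_3\det B).$$
Both last entries equal $\delta(t_1B,t_3B)$. So $(t_1B,t_3B)$ identifies $Z_I$ with the cone of tensors of rank at most one in $\CC^2\otimes\cS$.

Cones over Segre varieties are normal, so $U_I$ is normal by Lemma \ref{square}. Apart from the factor $N_I$, our two morphisms are
$$(A,B,t_2)\mapsto t_2A\otimes B\qquad\text{and}\qquad(B,t_1,t_3)\mapsto(t_1B,t_3B).$$
They send $\{t_2=0\}$ and $\{t_1=t_3=0\}$, respectively, to the vertex, and are injective elsewhere.
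\end{proof}

\section{Birational models from rulings}\label{models}

\noindent
Let $\GG=\GG(1,3)\subset\PP^5=\PP(W)$, where $W=\wedge^2V$. It is the quadric defined by the Pl\"ucker form, which we write $u\cdot v$. We use two classical facts.

\begin{itemize}
\item[(a)] \textit{The Klein correspondence} \cite[Chapter 6]{GH}. The planes in $\GG$ are the sets $\alpha_p$ of lines through a point $p$ and the sets $\beta_h$ of lines in a plane $h$. They form a subvariety $\mathbb{OG}\cong\PP^3\sqcup\PP^{3*}$ of $\GG(2,5)$. The planes $\alpha_p$ and $\beta_h$ meet only when $p\in h$, and these intersections are the lines of $\GG$. A plane $\Pi$ is \textit{nondegenerate} if the Pl\"ucker form is nondegenerate on it. In that case $\Pi\cap\GG$ and $\Pi^\perp\cap\GG$ are the two rulings of a smooth quadric surface, and every ruling arises in this way.
\item[(b)] \textit{Hilbert schemes of hypersurfaces} \cite{AD}. We have $\Hilb^{(x+1)^2}(\PP^3)=\PP^9$. The scheme $\Hilb^{2x+1}(\PP^5)$ is the $\PP^5$-bundle over $\GG(2,5)$ of pairs formed by a plane and a conic in it.
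\end{itemize}

\subsection*{Conics in the Grassmannian}
Put $\Hilb=\Hilb^{2x+1}(\GG)$. The next lemma is in \cite{CC}, and we include its proof.

\begin{lemma}\label{blowup}
The map $\Hilb\to\GG(2,5)$ that sends a conic to its plane is the blowup along $\mathbb{OG}$. In particular, $\Hilb$ is smooth and irreducible of dimension $9$.
\end{lemma}

\begin{proof}
Locally on $\GG(2,5)$, let $s_1,\ldots,s_6$ be the coefficients of the Pl\"ucker form restricted to $\Pi$. They vanish exactly on $\mathbb{OG}$. There $W/\Pi\cong\Pi^*$, and their derivative is the symmetrization $\operatorname{Hom}(\Pi,W/\Pi)\cong\Pi^*\otimes\Pi^*\to S^2\Pi^*$, which is onto. So the $s_i$ are part of a system of local coordinates. A conic in $\Pi$ with coefficients $y_i$ lies in $\GG$ when $(s_i)$ is a multiple of $(y_i)$. Thus $\Hilb$ is defined in the bundle of (b) by $s_iy_j=s_jy_i$, the equations of the blowup.
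\end{proof}

The involution $\iota:\Pi\mapsto\Pi^\perp$ fixes $\mathbb{OG}$ pointwise, so it lifts to $\Hilb$. We obtain a birational morphism of normal projective varieties
$$g:X^+:=\Hilb/\iota\longrightarrow\GG(2,5)/\iota.$$

The Chow form of a conic is its equation evaluated at the point where its plane meets a variable $3$-plane. This point is bilinear in the Pl\"ucker coordinates of the two spaces, so we get a morphism $\Hilb\to|\OO_{\GG(3,5)}(2)|$. Its image $\cC$ is the Chow variety of conics in $\GG$. We do not normalize $\cC$, so the following needs a proof.

\begin{lemma}\label{descend}
The involution $\iota$ descends to $\cC$.
\end{lemma}

\begin{proof}
Let $\Pi$ be nondegenerate, let $u\mapsto u'$ be the orthogonal projection onto $\Pi$, and put $b(u,v)=u'\cdot v'$. The $3$-plane $\{u,v\}^\perp$ meets $\Pi$ in the cross product of $u'$ and $v'$. By Lagrange's identity, the Chow form of $\Pi\cap\GG$ is
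$$R_\Pi(u,v)=b(u,u)\,b(v,v)-b(u,v)^2.$$
For an orthonormal basis $(w_i)$ of $W$ we have $\sum_ib(w_i,w_i)=3$ and $\sum_ib(u,w_i)^2=b(u,u)$. Hence
$$\sum_iR_\Pi(u,w_i)=2b(u,u),\qquad\sum_{i,j}R_\Pi(w_i,w_j)=6.$$
So both $b$ and the constant $1$ are linear functions of $R_\Pi$. Passing to $\Pi^\perp$ replaces $b(u,v)$ by $u\cdot v-b(u,v)$. This adds to $R_\Pi$ a term linear in $b$ and a term independent of $\Pi$. Therefore a single linear map sends $R_\Pi$ to $R_{\Pi^\perp}$ for all nondegenerate $\Pi$. It is an involution of the span of these forms, and it preserves the closure $\cC$ of their classes.
\end{proof}

\subsection*{The flip}
The next proposition connects conics with complete quadrics.

\begin{prop}\label{chow}
There is an isomorphism $\cC/\iota\cong Y_{13}$. It sends a conic $C$ to a pair $(q,q^*)$, where $q$ vanishes exactly on the surface $\Sigma_C\subset\PP^3$ swept out by the lines of $C$, and $q^*$ vanishes exactly on the surface $\Sigma_C^*\subset\PP^{3*}$ of planes containing a line of $C$.
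\end{prop}

\begin{proof}
Let $\FF\subset\PP^3\times\PP^{3*}$ be the variety of flags $p\in h$. The planes $\alpha_p$ and $\beta_h$ span a $3$-plane, which meets $\GG$ in $\alpha_p\cup\beta_h$. This defines a map $\FF\to\GG(3,5)$. It pulls $\OO(1)$ back to $\OO(1,1)$: in terms of vector spaces, the $3$-plane is $(p\wedge h)^\perp$, and $\det(p\wedge h)\cong p\otimes\det h$.

The Chow form of $C$ therefore restricts to a section of $\OO_\FF(2,2)$, which vanishes exactly where $p\in\Sigma_C$ or $h\in\Sigma_C^*$. This section is never identically zero. So restriction is a linear projection whose center misses $\cC$, and it gives a \textit{finite} morphism $\kappa:\cC\to|\OO_\FF(2,2)|$.

Multiplication $(q,q^*)\mapsto q(p)q^*(h)$ embeds $\PP^9\times\PP^{9*}$ in $|\OO_\FF(2,2)|$. Indeed, a rational function on $\FF$ that depends only on $p$, and also only on $h$, is constant. Applied to an equation $q/r=r^*/q^*$, this shows that multiplication is injective. Applied to $\dot q/q=\lambda-\dot q^*/q^*$, with $\lambda\in\CC$, it shows that the differential is injective.

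If $C$ is a ruling of a smooth quadric $Q$, then $\Sigma_C=Q$ and $\Sigma^*_C$ is the dual quadric $\wedge^3Q$. Comparing bidegrees gives $\kappa(C)=(Q,\wedge^3Q)$. The rulings form a dense open subset of $\Hilb$. Hence $\kappa(\cC)=Y_{13}$ and $\kappa\iota=\kappa$, and the general fiber of $\kappa$ is the pair of rulings of a quadric. The induced map $\cC/\iota\to Y_{13}$ is finite and birational. Its target is normal by Proposition \ref{normal}, so it is an isomorphism. The description of $(q,q^*)$ follows from the zero locus of $qq^*$ found above.
\end{proof}

The map $\Hilb\to\cC$ now induces a birational morphism $\phi_2:X^+\to Y_{13}$.

\begin{cor}\label{small}
The exceptional locus of $\phi_2$ consists of the subschemes supported on a line, and has codimension $3$. The map $\phi_2^{-1}\phi_1:X\dashrightarrow X^+$ is an isomorphism in codimension one.
\end{cor}

\begin{proof}
A reduced conic is determined by its cycle. The double of a line $\ell\subset\GG$ in a plane $\Pi$ lies in $\GG$ if and only if $\ell\subset\Pi\subset\ell^\perp$. These planes form a pencil, and $\ell$ varies in the fivefold $\FF$. This proves the first claim for $\Hilb\to\cC$, and so for the finite quotients. Thus the exceptional loci of both $\phi_1$ and $\phi_2$ have codimension at least two. Since $Y_{13}$ is normal, Zariski's Main Theorem shows that both maps are isomorphisms in codimension one.
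\end{proof}

We use this to identify divisors, and their spaces of sections, on $X$ and $X^+$. The two components of $\phi_2$ are again denoted $\rho_1$ and $\rho_3$. They pull $\OO(1)$ back to $H_1$ and $H_3$.

\subsection*{The divisor $P$}
For a plane $\Lambda\subset\PP^5$, let $\Omega_\Lambda\subset\GG(2,5)$ be the prime divisor of planes meeting $\Lambda$. The sum $\Omega_\Lambda+\iota\Omega_\Lambda$ has invariant local equations $s\cdot\iota^*s$. It descends to an ample Cartier divisor $L_\Lambda$ on $\GG(2,5)/\iota$, whose class does not depend on $\Lambda$.

\begin{defn}
Let $P$ be the class of $g^*L_\Lambda$. For general $\Lambda$, this divisor is the closure of the set of smooth quadrics having a ruling whose plane meets $\Lambda$, as in \cite{LH}.
\end{defn}

\begin{lemma}\label{classP}
The map $g$ contracts exactly the divisors $E_1,E_3$. The map $(\rho_1,g)$ contracts $E_1$, and $(\rho_3,g)$ contracts $E_3$. Moreover,
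\begin{equation}\label{P}
P=2H_1+E_3=2H_3+E_1=2H_1-H_2+2H_3.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{blowup}, $g$ contracts two prime divisors, formed by the conics in the planes $\alpha_p$ and in the planes $\beta_h$. A smooth conic in $\alpha_p$ sweeps out a cone of rank $3$, so the first divisor is $E_3$ by Proposition \ref{chow}. A conic in $\beta_h$ sweeps out $h$, so $q=h^2$ and the second divisor is $E_1$. On it, $(\rho_1,g)$ depends only on $h$. Dually, $q^*=p^2$ on the first divisor, so there $(\rho_3,g)$ depends only on $p$.

Now take $\Lambda=\alpha_p$. The plane of either ruling of a smooth quadric $Q$ meets $\alpha_p$ if and only if $p\in Q$. The prime divisor $\Omega_\Lambda$ does not contain the general plane $\beta_h$, and $\iota$ acts freely on nondegenerate planes. Hence $P=2H_1+aE_3$ for some integer $a$. Dually, $P=2H_3+bE_1$. By \eqref{cartan}, $2H_1-2H_3=E_1-E_3$, and $E_1,E_3$ are linearly independent. So $a=b=1$.
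\end{proof}

\section{Stable base loci and Mori chambers}\label{chambers}

\noindent
We write $\BB(D)\subset X$ for the stable base locus of $D$. The stable base locus chambers are the sets of effective classes with a given $\BB(D)$. Following \cite{HK}, two rational classes are Mori equivalent if their maps $X\dashrightarrow X(D)$ agree up to an isomorphism of the targets. The Mori chambers are the closures of the nonempty interiors of the equivalence classes.

Represent the ray of $xE_1+2E_2+yE_3$ by the point $(x,y)$. By Theorem B, the effective cone becomes the first quadrant, with $E_1$ and $E_3$ at infinity. By \eqref{inverse} and \eqref{P},
$$E_2=(0,0),\quad H_2=(1,1),\quad H_1=(3,1),\quad H_3=(1,3),\quad P=(3,3).$$
So the nine cones drawn in Figure \ref{fan} subdivide $\Eff(X)$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (1,1) rectangle (3,3);
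\draw (1,1) rectangle (3,3);
\draw (3,1)--(1,3);
\draw (0,0)--(1,1) (0,0)--(3,1) (0,0)--(1,3);
\draw[->] (0,0)--(4.6,0) node[right]{$E_1$};
\draw[->] (0,0)--(0,4.6) node[above]{$E_3$};
\draw[->] (3,1)--(4.6,1);
\draw[->] (3,3)--(4.6,3);
\draw[->] (1,3)--(1,4.6);
\draw[->] (3,3)--(3,4.6);
\foreach \x/\y in {0/0,1/1,3/1,1/3,3/3} \fill (\x,\y) circle (1.5pt);
\node[below left] at (0,0) {$E_2$};
\node[above right] at (1,1) {$H_2$};
\node[below right] at (3,1) {$H_1$};
\node[above left] at (1,3) {$H_3$};
\node[above right] at (3,3) {$P$};
\end{tikzpicture}
\caption{The nine cones. The shaded square is the movable cone.}\label{fan}
\end{figure}

The classes $H_1,H_2,H_3,P$ are pullbacks of ample classes by $\rho_1,\rho_2,\rho_3,g$, and each of these maps is birational onto its image. To each cone we attach the product of the maps belonging to its generators. No cone has both $H_2$ and $P$ as generators, so the product is a morphism on $X^+$ if $P$ occurs, and on $X$ otherwise.
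$$
\begin{array}{l|l|l}
\text{Cone}&\text{Morphism}&\text{Contracted divisors}\\ \hline
\la H_1,H_2,H_3\ra&(\rho_1,\rho_2,\rho_3)&\text{none}\\
\la H_1,H_3,P\ra&(\rho_1,\rho_3,g)&\text{none}\\
\la H_1,P,E_1\ra&(\rho_1,g)&E_1\\
\la H_3,P,E_3\ra&(\rho_3,g)&E_3\\
\la P,E_1,E_3\ra&g&E_1,\ E_3\\
\la H_1,E_1,E_2\ra&\rho_1&E_1,\ E_2\\
\la H_3,E_2,E_3\ra&\rho_3&E_2,\ E_3\\
\la H_1,H_2,E_2\ra&(\rho_1,\rho_2)&E_2\\
\la H_2,H_3,E_2\ra&(\rho_2,\rho_3)&E_2
\end{array}
$$
The last column follows from Lemmas \ref{easy} and \ref{classP}, since a divisor contracted by a product is contracted by each factor. In every row, the contracted divisors are precisely the $E_i$ among the generators.

\begin{prop}\label{all}
Let $D$ be effective. Express it in the generators of one of the nine cones containing it, and write $D=M+F$, where $F$ collects the terms in the $E_i$.
\begin{itemize}
\item[(1)] If $M\ne0$, let $f_M$ be the product of the maps belonging to the generators that occur in $M$ with positive coefficient. Then $X(D)$ is the normalization of the image of $f_M$, and $f_M$ induces the map $X\dashrightarrow X(D)$. If $M=0$, then $X(D)$ is a point.
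\item[(2)] If $P$ occurs in $M$, then $\BB(D)=\Supp F\cup(E_1\cap E_3)$. Otherwise $\BB(D)=\Supp F$.
\end{itemize}
\end{prop}

\begin{proof}
Replace $D$ by a multiple so that all coefficients are integers. If $M\neq0$, it is the pullback of an ample class on the normalized image of $f_M$. By the table, $f_M$ contracts the components of $F$, so Lemma \ref{sections} gives (1). If $M=0$, apply that lemma to the morphism of the cone, with $L=0$.

In both cases the lemma also gives $|mD|=|mM|+mF$, so $\BB(D)=\BB(M)\cup\Supp F$. If $P$ does not occur, then $M$ is basepoint-free on $X$. If it does, then $H_2$ does not, and $\BB(M)\subset E_1\cap E_3$ by \eqref{P}. Conversely, $E_1\cap E_3$ is covered by curves $\gamma$ contracted by $\phi_1$. They satisfy $H_1.\gamma=H_3.\gamma=0$, and hence $H_2.\gamma>0$, because $H_1+H_2+H_3$ is ample. So $M.\gamma<0$ by \eqref{P}, and $\gamma\subset\BB(M)$.
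\end{proof}

In particular, the movable cone is $\la H_1,H_2,H_3,P\ra$.

\section{Proof of Theorem A}\label{proofA}

\noindent
We can now state the theorem in full. The seven items are numbered as in \cite{LH}, and $\ZZ/2$ acts by $\iota$.

\begin{thmA}
The cone $\Eff(X_3)$ has eight stable base locus chambers, with base loci
$$\emptyset,\quad E_1\cap E_3,\quad E_1,\quad E_2,\quad E_3,\quad E_1\cup E_2,\quad E_1\cup E_3,\quad E_2\cup E_3.$$
Its Mori chambers are the nine cones of Figure \ref{fan}. Furthermore:
\begin{itemize}
\item[1.] $X_3(D)\cong X_3$ for $D$ in the interior of $\la H_1,H_2,H_3\ra$.
\item[2.] $X_3(H_1)\cong\Hilb^{(x+1)^2}(\PP^3)\cong\PP^9$, and $\rho_1$ contracts $E_1$ and $E_2$.
\item[3.] $X_3(H_3)\cong\Hilb^{(x+1)^2}(\PP^{3*})\cong\PP^{9*}$, and $\rho_3$ contracts $E_2$ and $E_3$.
\item[4.] $X_3(H_2)\cong\Chow_2(1,X_3)$, and $\rho_2$ contracts $E_2$.
\item[5.] $X_3(D)\cong\cC/(\ZZ/2)$ for $D=aH_1+bH_3$ with $a,b>0$. The contraction $\phi_1$ is small, with exceptional locus $E_1\cap E_3$.
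\item[6.] $X_3(D)\cong X^+=\Hilb/(\ZZ/2)$ for $D$ in the interior of $\la H_1,H_3,P\ra$. The map $\phi_2$ is the flip of $\phi_1$, and its exceptional locus is formed by the subschemes supported on a line.
\item[7.] $X_3(P)\cong\GG(2,5)/(\ZZ/2)$.
\end{itemize}
\end{thmA}

$$
\xymatrix@C=1.5pc{
\PP^9&X_3\ar[l]_{\rho_1}\ar[dl]_{\rho_3}\ar[d]^{\rho_2}\ar[dr]^{\phi_1}\ar@{-->}[rr]&&X^+\ar[dl]_{\phi_2}\ar[d]^{g}\\
\PP^{9*}&\Chow_2(1,X_3)&\cC/(\ZZ/2)&\GG(2,5)/(\ZZ/2)}
$$

\begin{proof}
The list of base loci follows from Proposition \ref{all}(2), as no cone has both $P$ and $E_2$ as generators. By Proposition \ref{all}(1), the classes in the interior of each cone are Mori equivalent. The contracted divisors distinguish all rows of the table except the first two and the last two. In the first row the map is an isomorphism. In the second it is not, since otherwise $D$ would be ample on $X$, whereas $\BB(D)\ne\emptyset$. The last two rows differ because $(\rho_1,\rho_2)$ contracts the curve $\Gamma_3$ and $(\rho_2,\rho_3)$ does not. So there are exactly nine Mori chambers.

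In items 1--5 and 7, the images of $f_M$ are $X$, $\PP^9$, $\PP^{9*}$, $Y_2$, $Y_{13}$ and $\GG(2,5)/\iota$. These are all normal, the fourth and fifth by Proposition \ref{normal}, so they are the models. The moduli interpretations are fact (b) and Proposition \ref{chow}. The exceptional loci were found in Lemma \ref{easy} and Proposition \ref{normal}.

For item 6, write $D=aH_1+bH_3+cP$ with $a,b,c>0$. A conic is determined by its cycle and its plane, so $f_M=(\phi_2,g)$ is finite. Hence $D$ is ample on $X^+$, and $X(D)\cong X^+$. On $X$, equation \eqref{P} shows that $-D$ differs from the ample class $c(H_1+H_2+H_3)$ by a pullback from $Y_{13}$. Thus $-D$ is $\phi_1$-ample and $D$ is $\phi_2$-ample. Both maps are small, so $\phi_2$ is the flip of $\phi_1$. Its exceptional locus is given by Corollary \ref{small}.
\end{proof}

\section{Historical remarks}\label{history}

\noindent
The seven items of Theorem A, the eight base loci, Theorems B and C, and the definitions of $X^+$ and $P$ are taken from \cite{LH}. We refer to its arXiv version of January 2014. The lemma computing $P$ there gives twice the class \eqref{P}, which affects neither the chambers nor the models. The nine Mori chambers are due to Massarenti \cite{MAS}; see also \cite{LHM}. That a chamber should be spanned by the nef cone of a model and its exceptional divisors is the picture of Hu and Keel \cite[Proposition 1.11]{HK}. Here the nine cones visibly fill $\Eff(X)$, so we need no finite generation theorem.

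\medskip
The coordinates on $U$ go back to Semple \cite{SEM} and Tyrrell \cite{TYR}, and Lemma \ref{square} is a matrix form of the local structure found in the theory of complete symmetric varieties \cite{DCP}. The use of Borel-invariant divisors in Theorem B is standard for spherical varieties \cite{BRI}. Semple studied both $Y_2$ and $Y_{13}$, and \cite{LH} credits him with the normality of $Y_2$. For the normalizations of such images in general, see \cite{GAN}.

\medskip
Lemma \ref{blowup} and the pencils of double lines in Corollary \ref{small} appear in the work of Chen and Coskun \cite{CC}, who showed that $\Hilb$ is the flip of the Kontsevich space. The relation between conics in Grassmannians and quadrics is developed further by Hosono and Takagi \cite{HT} and by Chung and Moon \cite{CM}. The two sums in Lemma \ref{descend} are the Ricci and scalar contractions of a curvature tensor. What shortens the present proof is the combination of Propositions \ref{normal} and \ref{chow}, which compares $X$ and $X^+$ directly over $Y_{13}$, and the reversal of the order of \cite{LH}: the models come first, and the base loci follow from them.

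\end{document}
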